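\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\PV}{\mathrm{P}\!\!\int}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Dm}{\Delta_{\rm mem}}

\title{\bf Nonlinear Memory in\\ Sagnac Interferometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the delay between two counter-propagating beams in a closed light guide, at second order in the inverse distance $1/r$ to a source of gravitational waves. For a loop at fixed Bondi coordinates this delay has been identified with the spin memory. We show that it contains two further terms of the same order. One is a Thomas precession. The other is the radiated helicity, multiplied by an area that depends on the shape of the loop. The response is obtained for any ratio of loop size to gravitational wavelength. For a quasi-circular binary, the new terms multiply the sky root mean square of the secular signal of a small circular loop by $3.4$. For a freely falling loop only the helicity term survives, and we find a shape that maximizes it. We also compute the polarization holonomy of the guided light. It has a memory at order $1/r$, and for a freely falling circle it combines with the delay to give the radiated helicity, at every instant and for every waveform.
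\end{abstract}

\tableofcontents

\section{Introduction}

Send light both ways around a closed path and compare the two beams when they return. If the path rotates, one of them is late. This effect, observed by Sagnac in 1913, is the principle of the optical gyroscope~\cite{Sagnac,Post}. In a stationary gravitational field the delay is the circulation of the gravitomagnetic potential~\cite{AM}. In a time-dependent field the beams visit each point of the path at different times, and one must solve a differential equation along each of them. It is customary to avoid this by treating the field as frozen during one lap~\cite{Frauendiener}.

A burst of gravitational waves leaves permanent traces in a detector. The best known is the displacement memory, of order $1/r$~\cite{ZP,Christodoulou}. At order $1/r^2$, Pasterski, Strominger and Zhiboedov~\cite{PSZ} let light orbit a loop at fixed Bondi coordinates. Using the frozen-field approximation, they identified the accumulated delay with the \emph{spin memory}, which is linear in the Bondi shear. Seraj and Oblak~\cite{SO} later found that a gyroscope turns, relative to distant stars, by the spin memory plus a quadratic term, the \emph{helicity} of the radiation; see also~\cite{FS}. They noticed that the Sagnac phase inferred from this rotation differs from that of~\cite{PSZ} by the helicity term, and left the comparison open.

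Recently, Javadinezhad and Seraj~\cite{JS} pointed out that the two beams also acquire a relative rotation of polarization, which is a holonomy. They computed the phase and the rotation at order $1/r$, for small loops held at fixed Fermi coordinates. At that order they found no signal for a loop facing the source, and no phase for a centered planar loop in free fall. They asked for an extension to order $1/r^2$ that would cover the subleading memories.

In this paper we give that extension for loops that deform with the wave, without freezing the field. The frozen-field approximation turns out to fail at order $1/r^2$, however small the loop is. A strain of order $1/r$ lengthens some parts of the loop and shortens others. When this pattern rotates, it acts differently on the two beams. The resulting delay is quadratic in the strain and linear in the length $\ell$ of the loop, and so has the same scaling as the spin memory. For a small loop at fixed Bondi coordinates that faces the source, we find the mean accumulated delay
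\begin{equation}\label{intro}
\Dm\simeq\frac{1}{\ell r^2}\Big[A\,(\cS+\cT)+\tfrac12A_2\,\cH\Big].
\end{equation}
Here $\cS$ is the spin memory, $\cT$ a Thomas precession and $\cH$ the helicity; see \eqref{STH}. The coefficient $A$ is the area of the loop, and $A_2$ is the area of a second curve whose tangent turns twice as fast. Only the first term appears in~\cite{PSZ}. For a freely falling loop only the last term remains. The versions valid at all frequencies are \eqref{static all} and \eqref{free all}. The results for the polarization are \eqref{psi first} and \eqref{sum rule}.

The mechanism is familiar in other settings. In the slow limit it is a Hannay angle~\cite{Hannay}, and for a travelling modulation it is the Fresnel drag of space-time modulated media~\cite{Huidobro}. The closest precedent is the work of Avron and Kenneth on deforming ring interferometers~\cite{AK}. They found an adiabatic correction that can be as large as the Sagnac term. The response of polarization to gravitational waves has been studied in fibers~\cite{MN,Mieling} and in cavities~\cite{GC}. To our knowledge, the nonlinear terms in \eqref{intro}, their frequency dependence and the identity \eqref{sum rule} are new.

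\paragraph{Notation.} Units are such that $G=c=1$. Indices $A,B$ refer to the celestial sphere. Indices $I,J\in\{x,y\}$ refer to an orthonormal basis on it, and $z$ is the outward radial direction. Points of the loop carry a label $\sigma$, defined modulo $\ell$. We write
\begin{equation}
\av f=\frac1\ell\int_0^\ell f\,d\sigma,\qquad f_k=\av{f e^{-ik\sigma}},\quad k\in\frac{2\pi}{\ell}\mathbb Z,\qquad \hat f(\Omega)=\int f e^{-i\Omega t}dt .
\end{equation}
A dot is a time derivative, a bar is complex conjugation, and $\mathrm P$ denotes a principal value.

\paragraph{Separation of scales.} The optical wavelength is much shorter than all other lengths, so ray optics applies. We expand in $1/r$ with the loop and the waveform held fixed. Unlike~\cite{PSZ,JS}, we do not assume that $\ell$ is small compared with the gravitational wavelength. By the \emph{small-loop limit} we mean the limit $\ell\to0$ at fixed shape, taken afterwards in the coefficient of $1/r^2$.

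\section{Guided light and interference}\label{sec:guide}

\subsection{Rays on the worldsheet}

As in~\cite{PSZ,Frauendiener}, we consider an ideal guide: it is thin and lossless, and light moves along it at the vacuum speed. Its history is a timelike cylinder $\Sigma$, and the rays are the null curves of $\Sigma$. Let $\sigma$ be constant on each material element, and let $t$ be a time coordinate. The induced metric can be written as
\begin{equation}\label{worldsheet}
ds^2_\Sigma=e^{2\Phi}\big[-(dt-a\,d\sigma)^2+n^2d\sigma^2\big].
\end{equation}
Call $+$ the beam with increasing $\sigma$, and $-$ the other one. They obey
\begin{equation}\label{rays}
dt=(1+q_\pm)\,|d\sigma|,\qquad q_\pm=n-1\pm a .
\end{equation}

A \emph{port} is an element of the guide at which both beams can be injected and sampled. Fix a multiple $L$ of $\ell$. Let $T_\pm(t,\sigma)$ be the time taken to complete $L/\ell$ laps by the beam that reaches the port $\sigma$ at time $t$. The Sagnac delay is
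\begin{equation}
\Delta(t,\sigma)=T_+-T_- .
\end{equation}
The eikonal phase is constant along rays, so a source of frequency $\omega$ gives a phase difference $\omega\Delta$.

We always launch the light before the burst. At a single port, $\Delta$ then contains a term of order $1/r$ that records the displacement memory; it is given in \eqref{single port}. This term disappears from the average $\av\Delta$ over ports. After the burst, $\av\Delta$ may still oscillate with the lap period. We therefore define the \emph{memory} by
\begin{equation}\label{def mem}
\Dm=\frac1\ell\int_{t_1}^{t_1+\ell}\av{\Delta(t,\cdot)}\,dt ,
\end{equation}
where $t_1$ is any time after the burst has crossed the loop.

\subsection{Normal holonomy}

The polarization of a guided ray can be represented by a unit vector normal to $\Sigma$. In a guide without birefringence, this vector is parallel transported by the connection of the normal bundle. This is the covariant form of Rytov's law~\cite{Rytov,MH}, and we recall its origin in Appendix~\ref{app:rytov}. In an orthonormal normal frame, a polarization $e_1\cos\chi+e_2\sin\chi$ obeys
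\begin{equation}
d\chi=-\cW,\qquad \cW=e_2\cdot\nabla e_1 .
\end{equation}
If the two beams start with the same polarization, their relative rotation at the port is
\begin{equation}\label{def psi}
\psi=\chi_+-\chi_-=-\oint_\Gamma\cW .
\end{equation}
The curve $\Gamma$ runs forward along the $+$ ray and backward along the $-$ ray. It is closed by the short piece of the port's worldline between the two emission events. Modulo $2\pi$, the angle $\psi$ does not depend on the frame. It is the counterpart, for guided light, of the Lorentz holonomy of~\cite{JS}. We take the branch of $\psi$ that vanishes for a planar loop at rest in flat spacetime.

\section{Sagnac interferometer at second order}\label{sec:second}

In this section $q_\pm$ are arbitrary functions that are $O(r^{-1})$ together with their first two time derivatives. They need only be piecewise continuous in $\sigma$, so the loop may have corners.

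\subsection{Accumulation along a ray}

Follow a ray backward from $(t,\sigma)$. After covering a label distance $\lambda$, it is at the element $\sigma\mp\lambda$ at some time $t_\pm(\lambda)$. One iteration of \eqref{rays} gives
\begin{equation}\label{picard}
t_\pm(\lambda)=t-\lambda-\int_0^\lambda q_\pm(t-\lambda',\sigma\mp\lambda')\,d\lambda'+O(r^{-2}).
\end{equation}
For a function $f$ with the same bounds as $q_\pm$, put
\begin{equation}
I_\pm[f]=\int_0^L f\big(t_\pm(\lambda),\sigma\mp\lambda\big)\,d\lambda ,
\end{equation}
so that $T_\pm=L+I_\pm[q_\pm]$. Insert \eqref{picard}, expand $f$ in its time argument, and average over the port. With $s=t-\lambda$, $s'=t-\lambda'$ and $\delta=s'-s$, we obtain
\begin{equation}\label{master}
\av{I_\pm[f]}=\int_{t-L}^{t}\av{f(s,\cdot)}\,ds-\iint_{t-L<s<s'<t}\big\langle\dot f(s,\sigma)\,q_\pm(s',\sigma\pm\delta)\big\rangle\,ds\,ds'+O(r^{-3}).
\end{equation}
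The remainder is controlled by Taylor's theorem on an interval of fixed length. The frozen-field approximation keeps only the first term.

\subsection{Eikonal phase difference}

Our applications share two properties. First, $\av a=O(r^{-2})$, and this quantity vanishes to that order outside the burst. Second, at order $1/r$ the modes $q_{\pm,k}$ with $k\neq0$ vanish before the burst and are constant after it. We denote the time derivatives of their order $1/r$ parts by $y_{\pm,k}$. These have compact support.

Take $f=q_\pm$ in \eqref{master}. The first term contributes $2\int\av a\,dt$ to $\av\Delta$. In the second term only the order $1/r$ part of $q_\pm$ matters. Its mode $k=0$ is the same for both beams and cancels. Suppressing the beam label on $q$ and $y$, a mode $k\neq0$ contributes
\begin{equation}
-\int ds\;\bar y_k(s)\int_s^t q_k(s')\,e^{\pm ik\delta}\,ds' .
\end{equation}
For $t$ after the burst, the inner integral equals
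\begin{equation}
\frac{1}{\pm ik}\Big[q_k(\infty)\,e^{\pm ik(t-s)}-q_k(s)-\int_s^\infty y_k(s')\,e^{\pm ik\delta}ds'\Big].
\end{equation}
The first term in the bracket is removed by the time average in \eqref{def mem}. The modes $k$ and $-k$ are complex conjugates. Define
\begin{equation}\label{G}
G_k(\beta)=\im\iint_{s<s'}\bar y_k(s)\,y_k(s')\,e^{i\beta\delta}\,ds\,ds'=\PV\frac{d\Omega}{2\pi}\,\frac{|\hat y_k(\Omega)|^2}{\Omega+\beta},
\end{equation}
where the second form uses $\im\int_0^\infty e^{ix\delta}d\delta=\mathrm P\,(1/x)$. Since $q_k(s)=\int^s y_k$, we have $\im\int\bar y_kq_k\,ds=-G_k(0)$. Adding the conjugate modes gives
\begin{equation}\label{general}
\boxed{\;\Dm=2\int\av a\,dt+J_+-J_-+O(r^{-3}),\qquad J_\pm=\pm\sum_{k>0}\frac2k\big[G_k(\pm k)-G_k(0)\big],\;}
\end{equation}
with $y=y_\pm$ in $J_\pm$. In spectral form,
\begin{equation}\label{J spectral}
J_\pm=-2\sum_{k>0}\PV\frac{d\Omega}{2\pi}\,\frac{|\hat y_{\pm,k}(\Omega)|^2}{\Omega\,(\Omega\pm k)} .
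\end{equation}
The sums converge absolutely. Indeed, $|G_k|\le\|y_k\|_1^2$, where $\|\cdot\|_1$ is the $L^1$ norm in time. If the burst lasts a time $T_{\rm b}$ on the loop, the Cauchy--Schwarz inequality and Parseval's identity give
\begin{equation}\label{J bound}
|J_\pm|\le\frac{\ell\,T_{\rm b}}{\pi}\int\sum_{k\ne0}|y_{\pm,k}|^2\,dt .
\end{equation}

\paragraph{Small loops.} Integrating \eqref{G} by parts in $s'$ gives $|G_k(\pm k)|\le\frac2k\|y_k\|_1\|\dot y_k\|_1$. Since $\sum_{k>0}k^{-2}=\ell^2/24$,
\begin{equation}\label{small}
J_\pm=\mp\sum_{k>0}\frac2k\int\im\big(\bar q_{\pm,k}\,\dot q_{\pm,k}\big)\,dt+O(\ell^2r^{-2})+O(r^{-3}).
\end{equation}
The displayed term is of order $\ell/r^2$. It is unchanged by a reparametrization of time, as befits a geometric phase. In particular, it does not become small when the deformation is slow.

\subsection{Area formula}

The perturbations that we shall meet have the form $r^{-1}\re\big(\bar Z(t)\,w(\sigma)\big)$, with $Z$ and $w$ complex. Suppose that one such term is present in $q_+$ and in $q_-$, with equal or opposite signs. Then $|\hat y_{+,k}|=|\hat y_{-,k}|$, and \eqref{J spectral} becomes
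\begin{equation}\label{equal}
J_+-J_-=-\sum_{k>0}\PV\frac{d\Omega}{2\pi}\,\frac{4k\,|\hat y_k|^2}{\Omega\,(k^2-\Omega^2)} .
\end{equation}
With $Y=\dot Z$, we have
\begin{equation}
\hat y_k(\Omega)=\frac1{2r}\Big[\overline{\hat Y(-\Omega)}\,w_k+\hat Y(\Omega)\,\overline{w_{-k}}\Big].
\end{equation}
The cross term in $|\hat y_k|^2$ is even in $\Omega$, whereas the kernel in \eqref{equal} is odd. Dropping it, and changing $\Omega\to-\Omega$ in the term containing $|w_k|^2$, we find
\begin{equation}\label{area formula}
J_+-J_-=\frac{2}{\ell r^2}\,\PV\frac{d\Omega}{2\pi}\,\cA[w](\Omega)\,\frac{|\hat Y(\Omega)|^2}{\Omega},\qquad \cA[w](\Omega)=\frac\ell2\sum_{k\ne0}\frac{k\,|w_k|^2}{k^2-\Omega^2}.
\end{equation}
The principal value is taken term by term.

The number $\cA[w](0)$ is a signed area. Let $\zeta(\sigma)=\sum_{k\ne0}w_ke^{ik\sigma}/(ik)$ be the closed plane curve with velocity $w-\av w$. Then
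\begin{equation}\label{zeta}
\tfrac12\im\oint\bar\zeta\,d\zeta=\frac\ell2\sum_{k\neq0}\frac{|w_k|^2}{k}=\cA[w](0).
\end{equation}
Keeping only $G_k(0)$ in \eqref{general} amounts to replacing $\cA[w](\Omega)$ by $\cA[w](0)$ in \eqref{area formula}. The small-loop limit is therefore
\begin{equation}\label{area small}
J_+-J_-=\frac{2\,\cA[w](0)}{\ell r^2}\int\im(\bar Z\dot Z)\,dt+O(\ell^2r^{-2}).
\end{equation}

\section{Local form of the Bondi metric}\label{sec:bondi}

Far from an isolated source, the metric in Bondi gauge reads
\begin{equation}
ds^2=-\Big(1-\frac{2m}{r}\Big)du^2-2\,du\,dr+\big(r^2\gamma_{AB}+rC_{AB}\big)d\theta^Ad\theta^B+2V_A\,du\,d\theta^A+\dots,
\end{equation}
where $\gamma_{AB}$ is the unit sphere metric, $D_A$ its derivative and $V_A=\frac12D^BC_{AB}$. The news is $N_{AB}=\dot C_{AB}$. We assume the usual smooth expansion in $1/r$~\cite{PSZ,SO}.

We consider a smooth burst supported in $0\le u\le u_1$, and fix the supertranslation frame by $C_{AB}=0$ for $u\le0$. The mass aspect $m$ is then independent of $u$ for $u\le0$. After the burst the shear is constant but need not vanish. As in~\cite{PSZ}, we assume that it is of electric type, that is, $\varepsilon^{AB}D_AV_B=0$ for $u\ge u_1$.

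From now on $r$ is the fixed distance to the detector, and the radial coordinate is written $r+z$. Let $\theta^I$ be normal coordinates on the sphere, centered on the detector, and put $X^I=r\theta^I$ and $t=u+z$. On any bounded region of these coordinates,
\begin{align}
g&=\eta+\frac{g_1}{r}+\frac{g_2}{r^2}+O(r^{-3}),\qquad \eta=-dt^2+dz^2+dX^IdX^I,\label{local}\\
g_1&=2m\,du^2+2V_I\,du\,dX^I+(C_{IJ}+2z\,\delta_{IJ})\,dX^IdX^J .\label{g1}
\end{align}
All coefficients are evaluated at $\theta^I=0$ and depend only on $u$. For the delay we need just one component of $g_2$, in the coordinates $(u,z,X^I)$:
\begin{equation}\label{g2}
(g_2)_{uI}=X^JD_JV_I+W_I(u).
\end{equation}
The vector $W_I$ contains the angular momentum aspect and will drop out. The tidal field is
\begin{equation}\label{tidal}
R_{0I0J}=-\frac{1}{2r}\dot N_{IJ}+O(r^{-2}),\qquad R_{0z0I},\;R_{0z0z}=O(r^{-2}).
\end{equation}

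It is convenient to use the complex quantities $C=C_{xx}+iC_{xy}$, $N=\dot C$ and $V=V_x+iV_y$. The three memories in \eqref{intro} are
\begin{equation}\label{STH}
\cS=2\int\varepsilon^{IJ}D_IV_J\,du,\qquad \cT=2\int\im(\bar V\dot V)\,du,\qquad \cH=\int\im(\bar CN)\,du .
\end{equation}
Equivalently, $\cH=\frac12\int\varepsilon^{AB}C_{AC}N_B{}^C\,du$. Up to orientation, the gyroscopic memory of~\cite{SO} is the angle $(\cS+\cH)/4r^2$.

Let $\tau^i(\sigma)$ be the unit tangent of the undisturbed loop, and put $\tau=\tau_x+i\tau_y$. Then
\begin{equation}
V_I\tau^I=\re(\bar V\tau),\qquad C_{IJ}\tau^I\tau^J=\re(\bar C\tau^2).
\end{equation}
We abbreviate
\begin{equation}
\cA_1=\cA[\tau],\qquad \cA_2=\cA[\tau^2],\qquad A=\cA_1(0),\qquad A_2=\cA_2(0).
\end{equation}
By \eqref{zeta}, $A$ is the signed area of the loop projected on the transverse plane. Likewise $A_2$ is the area of the \emph{doubled curve} $\zeta$, whose velocity is $\tau^2-\av{\tau^2}$.

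\section{Sagnac effect from gravitational waves}

\subsection{Static loop in Bondi--Sachs spacetime}\label{sec:static}

The loop of~\cite{PSZ} faces the source and stays at fixed Bondi coordinates. Thus $z=0$, $t=u$ and $X^I=X^I(\sigma)$, with $dX^I/d\sigma=\tau^I$. Comparison with \eqref{worldsheet} gives $a=-g_{u\sigma}/g_{uu}$ and $n^2=a^2-g_{\sigma\sigma}/g_{uu}$. Using \eqref{g1} and \eqref{g2},
\begin{align}
a&=\frac1rV_I\tau^I+\frac1{r^2}\big(X^JD_JV_I+W_I+2mV_I\big)\tau^I+O(r^{-3}),\\
n&=1+\frac1r\Big(m+\tfrac12C_{IJ}\tau^I\tau^J\Big)+O(r^{-2}).
\end{align}
The loop is closed, so $\oint\tau^Id\sigma=0$ and $\oint X^J\tau^Id\sigma=A\,\varepsilon^{JI}$. Hence
\begin{equation}
2\int\av a\,du=\frac{A\,\cS}{\ell r^2}+O(r^{-3}),
\end{equation}
which is Eq.~(4.5) of~\cite{PSZ}. It remains to add $J_+-J_-$. At first order,
\begin{equation}\label{q static}
q_\pm=\frac mr+q^C\pm q^V,\qquad q^C=\frac1{2r}\re(\bar C\tau^2),\qquad q^V=\frac1r\re(\bar V\tau).
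\end{equation}
The mass aspect enters only the mode $k=0$. The terms quadratic in $q^C$ are given by \eqref{area formula} with $(Z,w)=(C/2,\tau^2)$, and those quadratic in $q^V$ by the same formula with $(Z,w)=(V,\tau)$. By \eqref{J spectral}, the mixed terms add up to
\begin{equation}
\Delta_\times=8\sum_{k>0}\PV\frac{d\Omega}{2\pi}\,\frac{\re\big(\overline{\hat y^C_k}\;\hat y^V_k\big)}{k^2-\Omega^2},\qquad y^{C,V}=\dot q^{\,C,V}.
\end{equation}
Altogether,
\begin{equation}\label{static all}
\boxed{\;\Dm^{\rm static}=\frac1{\ell r^2}\bigg\{A\,\cS+\PV\frac{d\Omega}{2\pi\Omega}\Big[2\cA_1\,|\hat{\dot V}|^2+\tfrac12\cA_2\,|\hat N|^2\Big]\bigg\}+\Delta_\times+O(r^{-3}).\;}
\end{equation}
If the loop is centrally symmetric, $q^C$ has only even harmonics and $q^V$ only odd ones, so $\Delta_\times=0$ at all frequencies.

For a general loop, the mixed terms have opposite signs for the two beams and cancel in the leading term of \eqref{small}. Equation \eqref{area small} then gives the small-loop limit
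\begin{equation}\label{static small}
\boxed{\;\Dm^{\rm static}=\frac{1}{\ell r^2}\Big[A\,(\cS+\cT)+\tfrac12A_2\,\cH\Big]+O(\ell^2r^{-2})+O(r^{-3}).\;}
\end{equation}

The term $\cT$ has a simple meaning. The static loop moves with transverse velocity $v=V/r$ relative to observers in free fall. By Thomas precession, it turns relative to the gyroscopes it carries through the angle $\frac12\int\im(\bar v\dot v)\,du=\cT/4r^2$. Multiplying by the Sagnac factor $4A/\ell$ reproduces the coefficient in \eqref{static small}.

\subsection{Freely falling loop in Bondi--Sachs spacetime}\label{sec:free}

Now let every element of the guide follow a geodesic. The loop may be any closed space curve. Before the light is launched, we release all elements from a slice of constant $t$, with four-velocity $U$ normal to the slice. We take $\sigma$ to be proper length at release, and continue $t$ along each element as its proper time.

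Let $\xi=\partial_\sigma$ be the connecting vector. Since $\nabla_UU=0$ and $[U,\xi]=0$,
\begin{equation}
\partial_t(U\cdot\xi)=U\cdot\nabla_\xi U=0 .
\end{equation}
Thus $U\cdot\xi$ stays zero, and in \eqref{worldsheet} we have exactly $\Phi=0$, $a=0$ and $n=|\xi|$. The frozen-field delay vanishes to all orders in $1/r$.

The vector $\xi$ obeys the deviation equation $\ddot\xi^i=-R_{0i0j}\xi^j$ in a parallel frame. Initially $\xi^i=\tau^i$. Also $\dot\xi^i=O(r^{-2})$, because by \eqref{g1} the slice has no extrinsic curvature at order $1/r$ before the burst. Along each element, $u=t-z(\sigma)+O(r^{-1})$. Integrating \eqref{tidal} twice, we get
\begin{equation}\label{q free}
q_+=q_-=\frac1{2r}\re\Big(\bar C\big(t-z(\sigma)\big)\,\tau^2\Big)+O(r^{-2}).
\end{equation}
The $O(r^{-2})$ term is common to the two beams, so it is not needed.

For any shape and frequency, $\Dm$ is now given by \eqref{equal} with $y_k$ computed from \eqref{q free}. For a loop facing the source, $z=0$ and \eqref{area formula} applies:
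\begin{equation}\label{free all}
\boxed{\;\Dm^{\rm free}=\frac1{2\ell r^2}\,\PV\frac{d\Omega}{2\pi}\,\cA_2(\Omega)\,\frac{|\hat N(\Omega)|^2}{\Omega}+O(r^{-3}).\;}
\end{equation}
The kernel is odd in $\Omega$. The loop therefore responds only to $|\hat N(\Omega)|^2-|\hat N(-\Omega)|^2$, the difference between the spectra of the two circular polarizations.

For a general small loop, replacing $t-z(\sigma)$ by $t$ changes $q_\pm$ and $\dot q_\pm$ by $O(\ell/r)$. By Parseval's identity and $1/k\le\ell/2\pi$, this changes \eqref{small} by $O(\ell^2r^{-2})$. Hence, for every shape and orientation,
\begin{equation}\label{free small}
\boxed{\;\Dm^{\rm free}=\frac{A_2\,\cH}{2\ell r^2}+O(\ell^2r^{-2})+O(r^{-3}).\;}
\end{equation}
A freely falling loop is blind to the spin memory, but it records the helicity.

\subsection{Polarization rotation}\label{sec:pol}

We now take a smooth loop facing the source, either static or freely falling. Appendix~\ref{app:reduction} shows that $\av\psi$ can be computed in the simpler metric
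\begin{equation}\label{plane}
ds^2=-dt^2+dz^2+\Big(\delta_{IJ}+\frac1rC_{IJ}(t-z)\Big)dX^IdX^J .
\end{equation}
This holds to order $1/r$ for any shape, and to order $1/r^2$ for a circle. In \eqref{plane} the static and the freely falling loop coincide.

Choose $e_1=\partial_z$, and let $e_2$ be the unit normal to the loop within the surface $z=0$. Let $\nu$ be the Euclidean normal, obtained by turning $\tau$ through $+\pi/2$, and put $F=C\bar\tau^2$. Then $C_{\tau\tau}=-C_{\nu\nu}=\re F$ and $C_{\tau\nu}=\im F$, so that
\begin{equation}
e_2=\nu-\frac1r\Big(\im F\;\tau-\tfrac12\re F\;\nu\Big)+O(r^{-2}).
\end{equation}
In \eqref{plane} we have $\nabla_t\partial_z=0$ and $e_2\cdot\nabla_\sigma\partial_z=-N_{IJ}\tau^Ie_2^J/2r$. Therefore $\cW=-b\,d\sigma$, with
\begin{equation}\label{b}
b=\frac{1}{2r}\im\dot F+\frac1{2r^2}\Big(\tfrac12\re F\,\im\dot F-\im F\,\re\dot F\Big)+O(r^{-3}).
\end{equation}
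The two beams run in opposite directions, so \eqref{def psi} reads $\psi=I_+[b]+I_-[b]$. The first term of \eqref{master} gives
\begin{equation}\label{psi first}
\boxed{\;\av\psi=\frac1r\,\im\Big(C(t)\,\av{\bar\tau^2}\Big)+O(r^{-2}).\;}
\end{equation}
After the burst this is a permanent rotation, proportional to the displacement memory. It depends on the elongation of the loop through $\av{\tau^2}$, but not on its size or on the frequency of the light.

\paragraph{The circle.} For a circle of radius $R$, we have $\tau^2\propto e^{i\kappa\sigma}$ with $\kappa=2/R$, and \eqref{psi first} vanishes. To reach the next order we use, for complex constants $\alpha$ and $\beta$,
\begin{equation}\label{averages}
\av{\re(\alpha\bar\tau^2)\re(\beta\bar\tau^2)}=\tfrac12\re(\alpha\bar\beta),\qquad \av{\im(\alpha\bar\tau^2)\re(\beta\bar\tau^2)}=\tfrac12\im(\alpha\bar\beta).
\end{equation}
These give $\av b=\frac{3}{8r^2}\im(\bar CN)$. In the second term of \eqref{master} we need
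\begin{equation}
q_\pm(s',\sigma\pm\delta)=\frac1{2r}\re\Big(C(s')\,e^{\mp i\kappa\delta}\,\bar\tau^2(\sigma)\Big).
\end{equation}
Write $\cH(t)$ for the helicity integrated up to time $t$. Applying \eqref{master} and \eqref{averages} to $f=b$ and to $f=q_\pm$, we obtain, up to $O(r^{-3})$,
\begin{align}
\av\psi&=\frac{3\,\cH(t)}{4r^2}-\frac1{4r^2}\iint_{s<s'<t}\cos\kappa\delta\;\im\big(\dot N(s)\,\bar C(s')\big)\,ds\,ds',\label{psi circle}\\
\av{\Delta^{\rm free}}&=\frac1{4r^2}\iint_{s<s'<t}\sin\kappa\delta\;\im\big(N(s)\,\bar C(s')\big)\,ds\,ds'.\label{delta circle}
\end{align}
An integration by parts gives
\begin{equation}
\int_{-\infty}^{s'}\dot N(s)\cos\kappa\delta\;ds=N(s')-\kappa\int_{-\infty}^{s'}N(s)\sin\kappa\delta\;ds .
\end{equation}
Inserting this in \eqref{psi circle}, the remaining double integral is $\kappa$ times \eqref{delta circle}. Hence
\begin{equation}\label{sum rule}
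\boxed{\;\av\psi-\frac2R\,\av{\Delta^{\rm free}}=\frac{\cH(t)}{2r^2}+O(r^{-3}).\;}
\end{equation}
No time average has been taken. The identity holds during the burst as well as after it, for every waveform and every radius. Each term on the left has a resonance at $\Omega=\pm2/R$, and the resonances cancel in the difference. For a small circle, \eqref{free small} and \eqref{sum rule} give the polarization memory $3\cH/4r^2$.

\subsection{Analysis}

\paragraph{A check.} For a circle, \eqref{area formula} gives
\begin{equation}\label{circle areas}
\cA_1(\Omega)=\frac{\pi R^2}{1-\Omega^2R^2},\qquad \cA_2(\Omega)=\frac{\pi R^2/2}{1-\Omega^2R^2/4}.
\end{equation}
The second formula can be tested without \eqref{master}. In a monochromatic wave $C\propto e^{i\Omega t}$, the function $n$ in \eqref{q free} depends only on $\sigma-v_0t$, where $v_0=\Omega R/2$. In that variable the ray equation is autonomous. For $|v_0|<1$, the mean speeds of the two beams are
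\begin{equation}
v_\pm=\Big\langle\frac{n}{1\mp v_0n}\Big\rangle^{-1}\pm v_0=\av{n^{-1}}-\frac{\operatorname{Var}n}{1\mp v_0}+O(r^{-3}),\qquad \operatorname{Var}n=\frac{|C|^2}{8r^2}.
\end{equation}
The delay thus grows at the rate
\begin{equation}
v_--v_+=\frac{R\,\Omega\,|C|^2}{8r^2\,(1-\Omega^2R^2/4)}+O(r^{-3}),
\end{equation}
in agreement with \eqref{free all} and \eqref{circle areas}. This rate is the same at every port, so the secular growth is not produced by our averaging.

\paragraph{A single port.} For either loop facing the source, the first-order travel time is $L+\int_0^Lq_\pm(t-\lambda,\sigma\mp\lambda)\,d\lambda$. After the burst, a mode $k\neq0$ contributes $q_{\pm,k}(\infty)e^{ik\sigma}/(\pm ik)$, plus a term that oscillates with the lap period. The time-averaged delay at the port $\sigma$ is therefore
\begin{equation}\label{single port}
\frac1r\,\re\big(\bar C(\infty)\,\zeta(\sigma)\big)+O(r^{-2}).
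\end{equation}
This is the accumulated form of the familiar linear response of a Sagnac detector with free mirrors~\cite{Sun}. The doubled curve thus governs both orders: the position of the port on it fixes the displacement signal, and its area fixes the helicity signal.

\paragraph{Dependence on shape.} For a regular polygon with $p$ sides, the doubled curve has the same side lengths and turns through $4\pi/p$ at each vertex. Hence
\begin{equation}
\frac{A_2}{A}=\frac{\cot(2\pi/p)}{\cot(\pi/p)} .
\end{equation}
This ratio is $-1$ for a triangle, $0$ for a square and $1/2$ for a circle. For the square $|(\tau^2)_k|=|(\tau^2)_{-k}|$, so $\cA_2$ vanishes at every frequency.

One can also arrange $A=0$ with $A_2\neq0$. Take a circle followed by a square of the same area, traversed in the opposite sense. The doubled curves of the two pieces close separately, so $A_2=\pi R^2/2$. By \eqref{static small}, this loop measures only the helicity, even when it is static.

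There is a best shape. Since $|k|\ge2\pi/\ell$ and $\sum_k|(\tau^2)_k|^2\le1$, Eq.~\eqref{zeta} gives
\begin{equation}\label{bound}
\boxed{\;|A_2|\le\frac{\ell^2}{4\pi}\;}
\end{equation}
for every closed space curve. Equality holds if and only if $\tau^2$ is a constant phase times $e^{\pm2\pi i\sigma/\ell}$. This is realized by $\tau=e^{i\pi\sigma/\ell}$, with the sign reversed on the middle third of the loop. The curve closes because $1-e^{i\pi/3}+e^{2i\pi/3}=0$. It is the three-cusped boundary of the gap between three equal, mutually tangent circles. Its helicity signal is twice that of a circle of the same length. Since $A_2$ is continuous in the $L^2$ norm of $\tau$, smooth loops obtained by rounding the cusps come arbitrarily close to the bound.

\paragraph{Comparison with rigid loops.} A loop held at fixed Fermi coordinates, as in~\cite{JS}, has $q_\pm=O(\ell/r)$, because the Fermi metric is Minkowskian on the central worldline. By \eqref{J bound}, its quadratic terms are only $O(\ell^3r^{-2})$. Freezing the field is then legitimate at leading order in $\ell$. If such a loop faces the source and is tied to distant stars, its delay is $4A/\ell$ times the gyroscopic angle of~\cite{SO}. For the loop of~\cite{PSZ}, in contrast, $q_\pm$ does not shrink with $\ell$. This resolves the comparison left open in~\cite{SO}: the two apparatuses are different, and both have nonlinear terms. Table~\ref{tab} collects the results.

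\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
Small loop facing the source & $\ell r^2\Dm$ & Reference\\ \hline
Fixed Bondi coordinates, field frozen & $A\,\cS$ & \cite{PSZ}\\ \hline
Rigid, tied to distant stars & $A\,(\cS+\cH)$ & \cite{SO}\\ \hline
Fixed Bondi coordinates, complete & $A\,(\cS+\cT)+\frac12A_2\,\cH$ & \eqref{static small}\\ \hline
Freely falling elements & $\frac12A_2\,\cH$ & \eqref{free small}\\ \hline
\end{tabular}
\caption{Accumulated Sagnac delay at order $1/r^2$.}
\label{tab}
\end{table}

\paragraph{Compact binaries.} The spin memory of a binary is itself generated at second order in the wave amplitude, so the new terms are not small corrections to it. Consider a quasi-circular binary of total mass $M$, reduced mass $\mu$ and orbital frequency $x^{3/2}/M$. Let $\theta$ be measured from the orbital angular momentum, and let $\varphi$ be the orbital phase minus the azimuth $\phi$. In the basis $(e_\theta,e_\phi)$, the quadrupole formula gives
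\begin{equation}
C=-2\mu x\big[(1+\cos^2\theta)\cos2\varphi+2i\cos\theta\sin2\varphi\big].
\end{equation}
In this basis $2V=\sin^{-2}\!\theta\;\partial_\theta(\sin^2\!\theta\;C)-i\,\partial_\phi C/\sin\theta$, so
\begin{equation}
V=4\mu x\sin\theta\,\big[\cos\theta\cos2\varphi+i\sin2\varphi\big].
\end{equation}
The secular part of $\cS$ comes from the non-oscillatory cross polarization~\cite{ABIQ,Nichols}, which in the same basis is
\begin{equation}
\delta C=-\frac{12i}{5}K\sin^2\theta\cos\theta,\qquad K=\frac{\mu^2x^{7/2}}{M}.
\end{equation}
The displacement memory is real in this basis. It contributes only oscillating terms to $\dot\cT$ and $\dot\cH$. At leading post-Newtonian order, the orbit-averaged rates in \eqref{STH} are then
\begin{equation}
\dot\cS=\frac{48}5K\cos\theta\,(3-5\cos^2\theta),\quad \dot\cT=64K\cos\theta\sin^2\theta,\quad \dot\cH=16K\cos\theta\,(1+\cos^2\theta).
\end{equation}
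For a small static circle $A_2=A/2$, and \eqref{static small} grows at the rate
\begin{equation}\label{binary}
\boxed{\;\frac{R}{2r^2}\Big(\dot\cS+\dot\cT+\tfrac14\dot\cH\Big)=\frac{RK}{2r^2}\Big[32\,P_1(\cos\theta)-\frac{216}5P_3(\cos\theta)\Big],\;}
\end{equation}
where $P_j$ are Legendre polynomials. The spin memory alone would give $-\frac{96}5P_3$ in the last bracket. The true signal has a dipole, and its octupole is larger by a factor $9/4$. Its root mean square over the sky is larger by a factor $3.4$. For $3/5<\cos^2\theta<121/135$ it has the opposite sign.

\section{Discussion}

We have obtained the mean Sagnac delay through order $1/r^2$, at all frequencies, for static loops facing the source and for freely falling loops of any shape. The delay of the static loop is not the spin memory alone. Nothing changes in the relation between the Bondi quantity $\cS$ and the subleading soft theorem~\cite{PSZ}; what changes is how $\cS$ is measured. Table~\ref{tab} suggests one way: use a freely falling loop to find $\cH$, and subtract it from the signal of a rigid loop tied to distant stars.

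The polarization supplies a second observable. It retains the displacement memory at order $1/r$. At order $1/r^2$, the identity \eqref{sum rule} turns a freely falling circle into a helicity meter whose calibration does not depend on the spectrum of the wave. These are statements of principle. A circularly polarized wave of strain $h$, lasting $\mathcal N$ cycles, has $\cH/r^2=2\pi\mathcal Nh^2$, which is far below present sensitivities.

Several cases remain open. We have not computed the order $1/r^2$ for a tilted static loop, where a signal is already present at order $1/r$. The second-order polarization was found only for the circle. A real fiber is elastic and birefringent~\cite{Mieling}, and free beams between mirrors do not follow a material curve, so neither is covered by our ideal guide. For an elastic loop one expects a crossover between rigid and freely falling behavior near its mechanical resonances. Equation \eqref{general} would give the delay once the motion of the loop is known.

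\appendix

\section{Polarization transport in a guide}\label{app:rytov}

In an isotropic medium with four-velocity $U$, rays are null geodesics of Gordon's metric $\tilde g=g+\varrho\,U\otimes U$, where $\varrho$ is fixed by the refractive index. The polarization is parallel transported in the same metric~\cite{Gordon,Ehlers}. We model the guide, as seen by a given ray, by a function $\varrho$ that vanishes on $\Sigma$ and whose transverse gradient holds the ray there. On $\Sigma$ the two metrics agree, and
\begin{equation}
\tilde\Gamma^\mu_{\alpha\beta}-\Gamma^\mu_{\alpha\beta}=\tfrac12\big(U^\mu U_\alpha\,\partial_\beta\varrho+U^\mu U_\beta\,\partial_\alpha\varrho-U_\alpha U_\beta\,\partial^\mu\varrho\big).
\end{equation}

Let $k$ be the tangent to the ray. The polarization is orthogonal to $k$, so it is the sum of a multiple of $k$ and a vector $P$ normal to $\Sigma$. Since $\tilde\nabla_kk=0$, parallel transport implies $\tilde\nabla_kP\propto k$. Since $U\cdot P=0$,
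\begin{equation}
\tilde\nabla_kP-\nabla_kP=\tfrac12\,(U\cdot k)\,(P\cdot\partial\varrho)\,U .
\end{equation}
Both $k$ and $U$ are tangent to $\Sigma$. The normal part of $\nabla_kP$ therefore vanishes, whatever the profile $\varrho$. This is the law used in Section~\ref{sec:guide}.

\section{Reduction of the polarization to a plane wave}\label{app:reduction}

The static and the freely falling loop, their rays and the holonomy \eqref{def psi} are defined for any metric close to $\eta$. They are obtained by solving ordinary differential equations, so they depend smoothly on the metric. The coefficient of $1/r$ in $\av\psi$ is thus linear in $g_1$. The coefficient of $1/r^2$ is a linear functional of $g_2$ plus a quadratic functional of $g_1$. No field equation is involved, so we may treat the coefficient functions in $g_1$ and $g_2$ as independent, and switch them on separately. We use repeatedly that $\psi=0$ whenever the normal bundle has a parallel unit section.

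\paragraph{A flat model.} Write $X=X^x+iX^y$ and $\varpi=\varepsilon^{IJ}D_IV_J$, and consider
\begin{equation}\label{flat model}
-du^2-2\,du\,dz+\Big|dX+\Big(\frac Vr+\frac{i\varpi X}{2r^2}\Big)du\Big|^2 .
\end{equation}
This metric reproduces the $V$ term of \eqref{g1} and the antisymmetric part of $D_JV_I$ in \eqref{g2}. To order $1/r^2$, its only other term is $|V|^2du^2/r^2$. It is flat: the last term is $|dX'|^2$, where
\begin{equation}
X'=e^{i\vartheta(u)}X+X_0(u),\qquad \dot\vartheta=\frac{\varpi}{2r^2},\qquad \dot X_0=\frac{e^{i\vartheta}V}{r}.
\end{equation}
Both loops remain in the hyperplane $z=0$, whose unit normal is parallel. Hence $\psi=0$ in \eqref{flat model}.

\paragraph{First order, any shape.} The $V$ term of $g_1$ does not contribute, by \eqref{flat model}. The term $2z\,\delta_{IJ}$ is the first-order part of the Minkowski metric in spherical coordinates. There both loops are at rest on a round sphere, and the radial unit vector is parallel in the normal bundle. In the metric $\eta+2m\,du^2/r$, the vectors $\partial_I$ are covariantly constant. Both loops keep their coordinates $X^I$ and move as a whole along $z$, so $\nu$ is parallel in the normal bundle. Only the $C_{IJ}$ term is left, which is \eqref{plane}.

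\paragraph{Second order, circle.} For a circle centered at $X=0$, the functional $\av\psi$ is invariant under rotations of the $X$ plane. A reflection preserves the radial and inward normals but exchanges the beams, so it reverses $\av\psi$. Only combinations of the coefficient functions that are pseudoscalars of $O(2)$ can therefore contribute.

The coefficients in $g_2$ are of the following kinds:
\begin{itemize}
\item scalars, vectors and symmetric two-tensors, including the gradient $D_Im$;
\item the three-index tensor $D_KC_{IJ}$;
\item the tensor $D_JV_I$.
\end{itemize}
Tensors of odd rank change sign under a rotation by $\pi$, and the only rotation invariant of a symmetric two-tensor is its trace. The only pseudoscalar is thus $\varpi$.

The coefficients in $g_1$ are scalars, the vector $V_I$ and the trace-free tensor $C_{IJ}$. Rotation invariance allows only products of two coefficients of the same kind, and a product of scalars is even under reflection. This leaves terms bilinear in $V$ and terms bilinear in $C$.

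The functional linear in $\varpi$ and the one bilinear in $V$ both vanish, by \eqref{flat model}. The extra term $|V|^2du^2/r^2$ in that metric is a scalar and plays no role. The functional bilinear in $C$ is the one computed from \eqref{plane}. This proves the reduction used in Section~\ref{sec:pol}.

\end{document}
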